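\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\bd}{\bar\partial}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Vortices which do not Abelianize at any scale:\\[1mm]
An infrared fixed point for the non-Abelian flux moduli}\\[8mm]
{\bf Abstract}\\[4mm]
\parbox{13cm}{\hspace{5mm}
The orientational moduli of a local non-Abelian vortex normally become strongly coupled and massive at long distances. In the $CP^{n-1}\times CP^{r-1}$ vortices of Dorigoni, Konishi and Ohashi one factor outlives the other, but only down to a second dynamical scale. We construct vortices whose flux orientation survives at all scales. The theory is the standard $U(N)$ Higgs model with an anomaly-free set of massive fermions, labelled by an integer $k$. Its vacuum is gapped and no coupling is tuned. For every $k\ge 2$, 't~Hooft anomalies prevent the $CP^{N-1}$ modes from becoming massive and give an explicit lower bound on their infrared central charge. For $k\gg N$ these modes remain weakly coupled at all distances and flow to an exactly solvable fixed point. There the bound is saturated, and the orientation correlator decays as $|x|^{-4N/(k+N)}$. In the vortex with product moduli, either factor or both can be preserved in this way.}
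\end{center}

\section{Non-Abelian vortices}

A vortex is non-Abelian when its color flux can point in a continuum of directions, which may vary along the string and in time. Such vortices are of interest as a semi-classical approach to non-Abelian confinement and non-Abelian monopoles \cite{Konishi}. The basic example \cite{HT,ABEKY} occurs in an $SU(N)\times U(1)$ gauge theory with $N\ge2$ flavors of scalars, assembled into an $N\times N$ matrix $q$. We normalize the $U(1)$ charge $Y$ so that $\det q$ has $Y=1$. The Lagrangian is
\be
{\cal L}_B=-\frac{(F^a_{\mu\nu})^2}{4g^2}-\frac{(F^0_{\mu\nu})^2}{4e^2}+\tr|{\cal D}_\mu q|^2
-\frac{g^2}{2}\big(\tr q^\dagger t^a q\big)^2-\frac{e^2}{2}\Big(\frac{\tr q^\dagger q}{N}-v^2\Big)^2 . \label{LB}
\ee
In the vacuum $q=v\,{\bf 1}$ all particles are massive, and a color-flavor diagonal $SU(N)$ is unbroken.

In polar coordinates $(\rho,\phi)$ on the transverse plane, the minimal vortex is
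\be
q={\rm diag}\,\big(e^{i\phi}f_1(\rho),\,f_2(\rho),\ldots,f_2(\rho)\big). \label{vortex}
\ee
Its gauge field is diagonal and rotationally symmetric. The profiles are positive for $\rho>0$ and tend to $v$, with $f_1=O(\rho)$ at the core. The vortex breaks $SU(N)$ to
\[ H=S\big(U(1)\times U(N-1)\big). \]
Its only bosonic zero modes are the two translations and the orientational modes in $SU(N)/H=CP^{N-1}$ \cite{HT,Eto}.

We label the orientation by the projector
\[ P=UP_0U^{-1},\qquad P_0={\rm diag}\,(1,0,\ldots,0),\qquad U\in SU(N). \]
It is measured by a gauge-invariant operator, since $q^\dagger q=f_2^2\,{\bf 1}+(f_1^2-f_2^2)P$. Below the scale $M$ of the massive excitations, $P$ is governed by the Euclidean action \cite{ABEKY,SY,GSY}
\be
S=\frac{K}{8\pi}\int d^2x\;\tr(\partial_\mu P)^2,\qquad K(M)=K_0=\frac{16\pi^2}{g^2}. \label{sigma}
\ee

\section{Dynamical Abelianization}

The sigma model (\ref{sigma}) is asymptotically free. It generates a gap of order $\Lambda=Me^{-K_0/2N}$, and so does its $(2,2)$ supersymmetric extension \cite{SY,GSY}. At distances beyond $1/\Lambda$ no orientational waves propagate, and the string behaves as an Abelian one. This is called dynamical Abelianization.

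Dorigoni, Konishi and Ohashi \cite{DKO,Konishi} found vortices with moduli $CP^{n-1}\times CP^{r-1}$, $n>r$. The second factor is still weakly coupled when the first becomes massive. As noted in Section 5 of \cite{DKO}, however, on a long enough vortex the second factor also becomes strongly coupled, at a lower scale $\Lambda'$. The $SU(r)$ orientation survives only between $\Lambda$ and $\Lambda'$.

Gapless internal modes have since been obtained in other settings. They occur at points where the bulk theory is tuned to be superconformal \cite{Tong}, on semi-local strings, which need massless bulk fields \cite{critical}, and in non-relativistic theories \cite{NUV}. The bosonic $CP^1$ model is also gapless at the special angle $\theta=\pi$, where it is strongly coupled \cite{AH}.

The closest result is Nitta's \cite{Nitta1,Nitta2}. Superfluid vortices in dense two-color QCD and in symplectic gauge theories carry pion modes valued in a symplectic group. These inherit a Wess--Zumino term from the bulk and flow to a Wess--Zumino--Witten (WZW) model. Those vortices are global, with divergent tension in a gapless medium, and the modes are not orientations of a gauge flux. The mechanism also does not apply directly to (\ref{sigma}), because $CP^{N-1}$ has no invariant three-form with which to write a Wess--Zumino term.

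Here we keep the local vortex (\ref{vortex}) and the gapped relativistic vacuum, and add fermions labelled by an integer $k$. Let $c_{\rm or}$ be the right-moving central charge which the orientational modes retain in the infrared. It is $2(N-1)$ for free modes, and zero for a vortex which Abelianizes. We shall derive three results.
\begin{itemize}
\item[(A)] For all $N\ge2$ and $k\ge2$,
\be
c_{\rm or}\;\ge\;c_*=\frac{(N-1)(k-1)(2k+N)}{(k+N-1)(k+N)}\;>\;0 . \label{bound}
\ee
\item[(B)] For $k$ large at fixed $N$, the orientation is weakly coupled at every scale. It flows to a fixed point with $c_{\rm or}=c_*$, and at long distances
\be
\big\langle\tr\hat P(x)\hat P(0)\big\rangle\propto|x|^{-2\Delta},\qquad
\Delta=\frac{2N}{k+N},\qquad \hat P=P-\frac{\bf 1}{N}. \label{power}
\ee
\item[(C)] The same can be arranged for either or both factors of the $CP^{n-1}\times CP^{r-1}$ vortex, for any $n,r\ge2$.
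\end{itemize}
As $k\to\infty$ we have $c_*\to2(N-1)$ and $\Delta\to0$. True long-range order is forbidden by Coleman's theorem \cite{Coleman}, so these vortices come arbitrarily close to the most that a relativistic string allows.

The tools we use are known. Chiral zero modes on strings and their anomalies go back to \cite{JR,inflow}; see \cite{CDI} for non-Abelian flavor groups. That chiral fermions can make a homogeneous sigma model conformal was shown for $S^2$ by Giddings, Polchinski and Strominger \cite{GPS}. This idea developed into the heterotic coset models \cite{hetcoset}, and related fixed points appear in \cite{chiral}. Gadde, Gukov and Putrov \cite{GGP} solved $(0,2)$ gauge theories by comparing anomalies with Sugawara central charges, an idea which we borrow in Section~\ref{anom}. What is new here is a four-dimensional theory whose vortex has precisely the required zero modes, together with the consequences (A)--(C) for its flux moduli.

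\section{The model and its fermion zero modes}\label{model}

We add to (\ref{LB}) the following left-handed Weyl fermions. The first two columns give the gauge charges, and the remaining ones the global symmetry which we impose.
\begin{center}
\begin{tabular}{c|cc|ccccc}
 & $SU(N)_C$ & $Y$ & $SU(N)_F$ & $SU(k)_A$ & $SU(k)_B$ & $U(1)_V$ & $SO(2Nk)$\\ \hline
$q$ & $N$ & $\frac1N$ & $\bar N$ & $\cdot$ & $\cdot$ & $0$ & $\cdot$\\[1mm]
$\psi_A$ & $\cdot$ & $-\frac12$ & $N$ & $k$ & $\cdot$ & $1$ & $\cdot$\\[1mm]
$\chi_A$ & $\bar N$ & $\frac12-\frac1N$ & $\cdot$ & $\bar k$ & $\cdot$ & $-1$ & $\cdot$\\[1mm]
$\psi_B$ & $N$ & $\frac1N-\frac12$ & $\cdot$ & $\cdot$ & $k$ & $1$ & $\cdot$\\[1mm]
$\chi_B$ & $\cdot$ & $-\frac12$ & $\bar N$ & $\cdot$ & $\bar k$ & $-1$ & $\cdot$\\[1mm]
$\eta$ & $\cdot$ & $\frac12$ & $\cdot$ & $\cdot$ & $\cdot$ & $0$ & $2Nk$
\end{tabular}
\end{center}
The gauge representation is vector-like: $\chi_A$ is conjugate to $\psi_B$, and there are $2Nk$ color singlets of each charge $\pm\frac12$. There is therefore no gauge anomaly. The $U(1)_V$ is not broken by the gauge fields either, since $\psi_B$ cancels $\chi_A$ and $\psi_A$ cancels $\chi_B$ in its anomaly.

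The global symmetry forbids bare masses. The fermions become massive through
\be
-{\cal L}_Y=y_A\,\chi_A\,q\,\psi_A+y_B\,\chi_B\,({\rm adj}\,q)\,\psi_B+\tfrac12\,y_\eta\,(\det q)^*\,\eta\eta+{\rm h.c.}, \label{yuk}
\ee
where ${\rm adj}\,q=(\det q)\,q^{-1}$ is the matrix of cofactors. The vacuum is gapped and preserves the whole global symmetry. The only unbroken gauge transformation acts as $(-1)^F$, as in an ordinary superconductor. We take all four-dimensional couplings small at fixed $N$ and $k$, with fermion masses no larger than the gauge boson masses. In particular $K_0\gg k$.

The couplings (\ref{yuk}) have a renormalizable origin. Introduce scalars $\Phi_j$, $2\le j\le N$, transforming like the $j\times j$ minors of $q$, with potential
\[ \sum_{j=2}^N\big|M_\Phi\Phi_j-\kappa\,\Phi_{j-1}\wedge q\big|^2,\qquad \Phi_1=q . \]
Couple the fermions to $\Phi_1$, $\Phi_{N-1}$ and $\Phi_N$. At large $M_\Phi$ each $\Phi_j$ is proportional to the minors of $q$. This gives (\ref{yuk}), together with small symmetric corrections to (\ref{LB}). Like bulk loop corrections, these cannot lift the zero modes due to symmetry, and being small they create no new ones.

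We now count the fermion zero modes by the argument of Jackiw and Rossi \cite{JR}. In the background (\ref{vortex}) the Dirac equation splits into pairs $(\psi,\bar\chi)$, each with a mass $m=f(\rho)e^{i\nu\phi}$, where $f>0$ for $\rho>0$. For one worldsheet chirality the transverse equations are
\[ ({\cal D}_1-i{\cal D}_2)\,\psi=m^*\bar\chi,\qquad ({\cal D}_1+i{\cal D}_2)\,\bar\chi=m\,\psi . \]
Set $\psi=s(\rho)e^{-il\phi}$ and $\bar\chi=\tilde s(\rho)e^{i\tilde l\phi}$, with $l+\tilde l=\nu-1$. Then
\[ s'-\Big(\frac l\rho+\alpha\Big)s=f\tilde s,\qquad \tilde s'-\Big(\frac{\tilde l}\rho+\tilde\alpha\Big)\tilde s=fs . \]
The real functions $\alpha,\tilde\alpha$ are the gauge potentials, which are $O(\rho)$ at the origin and $O(1/\rho)$ at infinity. With $W=\rho^{-l-\tilde l}\exp[-\int_0^\rho(\alpha+\tilde\alpha)]$ these equations give
\be
\frac{d}{d\rho}\big(W\,{\rm Re}\,s^*\tilde s\big)=Wf\,\big(|s|^2+|\tilde s|^2\big)\ge0 .
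\ee
For a normalizable mode $W\,{\rm Re}\,s^*\tilde s$ vanishes at infinity, so it must be strictly negative at the origin. Regularity makes it $O(\rho^{|l|+|\tilde l|-l-\tilde l})$ there. Hence $l\ge0$ and $\tilde l\ge0$.

Conversely, for such $l,\tilde l$ both solutions are regular at the origin, and exactly one combination decays at infinity. There are thus $\nu$ modes if $\nu>0$, and none otherwise. For the opposite chirality $\nu$ is replaced by $-\nu$.

The winding numbers of the three mass matrices in (\ref{yuk}) are
\be
q:\ (1,0,\ldots,0),\qquad {\rm adj}\,q:\ (0,1,\ldots,1),\qquad (\det q)^*:\ -1 .
\ee
The massless fermions on the vortex are therefore exactly the following:
\begin{itemize}
\item $k$ complex left-movers $\lambda_A$, along the flux direction ${\rm Im}\,P$;
\item $k$ copies of $N-1$ complex left-movers $\lambda_B$, along the orthogonal directions ${\rm Ker}\,P$;
\item $2Nk$ real right-movers $\zeta$, which come from $\eta$ and are singlets of $SU(N)$.
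\end{itemize}
The cofactor coupling is the essential ingredient. Because of it, $\lambda_A$ and $\lambda_B$ have the same chirality and together fill $k$ copies of ${\bf C}^N$. Their different flavor symmetries keep them from mixing, so each must follow the orientation as it fluctuates.

\section{The effective action on the vortex}

Split $su(N)=\mathfrak h\oplus\mathfrak m$ into block-diagonal and off-diagonal parts, and write
\[ U^{-1}\partial_\mu U=a_\mu+E_\mu,\qquad a_\mu\in\mathfrak h,\quad E_\mu\in\mathfrak m . \]
With $|X|^2=-\tr X^2$ one has $\tr(\partial_\mu P)^2=|E_\mu|^2$. We collect $\lambda_A$ and $\lambda_B$ as the first row and the remaining rows of an $N\times k$ matrix $\lambda$. The description has the local redundancy $U\to Uh$, $\lambda\to h^{-1}\lambda$, $h\in H$.

The symmetries determine all terms of dimension at most two. The translational modes couple only through irrelevant operators, and we omit them. There is no potential, since $SU(N)$ acts transitively on $CP^{N-1}$. A mass term or a four-fermion term needs both chiralities, and so would contain $\zeta$. But the lowest $SO(2Nk)$ singlet made from $\zeta$ is its kinetic term, because $\zeta^I\zeta^I=0$. Thus the $\zeta$ are free, and we omit them too.

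The only bilinears of $\lambda$ allowed by $SU(k)_A\times SU(k)_B\times U(1)_V$ are $\lambda_A^\dagger\lambda_A$ and $\lambda_B^\dagger\lambda_B$. These are neutral under the $U(1)$ in $H$, while every component of $E_\mu$ is charged. So $\lambda$ couples to the orientation only through the connection $a_\mu$. Finally, a $\theta$ term can be removed by an anomalous phase rotation of $\lambda_A$. The only coupling left is $K$.

To define the fermion determinant we use $z=x^1+ix^2$ on the worldsheet, and the level-one WZW action \cite{WZW}
\[ I(U)=\frac1{8\pi}\int d^2x\,|U^{-1}\partial_\mu U|^2+\Gamma(U), \]
where $\delta\Gamma\propto\int\tr\big[U^{-1}\delta U\,(U^{-1}dU)^2\big]$. We need the two formulas of Polyakov and Wiegmann \cite{PW},
\begin{align}
I(U_1U_2)&=I(U_1)+I(U_2)-\frac1\pi\int d^2x\;\tr\big(U_1^{-1}\bd U_1\;\partial U_2\,U_2^{-1}\big), \label{PW1}\\
{\rm Det}(\bd+u^{-1}\bd u)&=e^{I(u)}\,{\rm Det}\,\bd . \label{PW2}
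\end{align}
With the determinant so defined, the action is
\be
S=\frac{K-k}{8\pi}\int d^2x\,|E_\mu|^2+k\,I(U)+\frac1\pi\int d^2x\;\tr\lambda^\dagger(\bd+a_{\bar z})\lambda . \label{S}
\ee
The total coefficient of $|E_\mu|^2$ is $K/8\pi$, as in (\ref{sigma}). The rest of $kI(U)$ is the counterterm required by the local $H$ redundancy.

To see this, write $a_{\bar z}=u^{-1}\bd u$, with $u$ in the complexification of $H$, and integrate out $\lambda$:
\be
S_{\rm eff}=\frac{K-k}{8\pi}\int d^2x\,|E_\mu|^2+k\,\big[I(U)-I(u)\big]. \label{Seff}
\ee
Under $U\to Uh$, $u\to uh$, Eq.~(\ref{PW1}) shows that the bracket changes by $-\frac1\pi\int\tr(E_{\bar z}\,\partial h\,h^{-1})$. This vanishes because $\mathfrak m$ is orthogonal to $\mathfrak h$. Any other admissible counterterm differs from this one by an invariant local functional of $P$, and so only redefines $K$ or $\theta$.

\section{Why the orientation cannot become massive}\label{anom}

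The 't Hooft anomalies of (\ref{S}) are read off from the fermions $U\lambda$. Expressed as left-moving minus right-moving levels, they are
\be
SU(N):\ k,\qquad SU(k)_A:\ 1,\qquad SU(k)_B:\ N-1,\qquad U(1)_V:\ Nk . \label{levels}
\ee
The gravitational anomaly of (\ref{S}) is $c_L-c_R=Nk$.

The levels can be checked in four dimensions. By anomaly inflow \cite{inflow,CDI}, each is the mixed triangle anomaly $-\sum Y\,T$. Here the sum is over the Weyl fermions, with $T=1$ for a fundamental of the flavor group and $T=V^2$ for $U(1)_V$. For $SU(N)_F$ the table gives $\frac k2+\frac k2=k$. For $SU(k)_A$ it gives $\frac N2-N(\frac12-\frac1N)=1$, and for $SU(k)_B$ it gives $\frac N2-N(\frac1N-\frac12)=N-1$. For $U(1)_V$ it gives $k+k(N-1)=Nk$.

We make the standard assumption that the infrared limit of (\ref{S}) is a unitary conformal theory with discrete spectrum, possibly trivial. Every conserved current then splits into a holomorphic and an antiholomorphic part, each with non-negative level \cite{Affleck}. Anomaly matching therefore requires four commuting left-moving current algebras, with levels at least those in (\ref{levels}).

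The Sugawara central charge of $SU(m)$ at level $p$ is $p(m^2-1)/(p+m)$, which increases with $p$. By unitarity the full central charge is at least the sum of the Sugawara ones \cite{GKO}. Hence
\be
c_L\;\ge\;\frac{k(N^2-1)}{k+N}+(k-1)+\frac{(N-1)(k^2-1)}{k+N-1}+1\;=\;Nk+c_* . \label{sug}
\ee
Subtracting the gravitational anomaly gives $c_R\ge c_*$.

The theory (\ref{S}) contains no right-moving fermion. By the equations of motion, its stress tensor component $T_{\bar z\bar z}$ is proportional to $\tr(\bd P)^2$. Thus $c_R$ is the coefficient of the long-distance power law in a correlator of the orientation alone. It is the quantity $c_{\rm or}$, and we have obtained (A). No expansion in $1/K$ or $1/k$ has been used.

The bound leaves little room at large $k$, since
\[ 2(N-1)-c_*=\frac{N(N-1)(3k+2N-1)}{(k+N-1)(k+N)}\simeq\frac{3N(N-1)}{k}. \]
Only a fraction of order $N/k$ of the orientational central charge can be lost in the flow.

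\section{Non-Abelian vortices which remain weakly coupled at all distances}

We now follow the flow for large $k$, with $N$ fixed and $K\gtrsim k$. The action (\ref{Seff}) is $K$ times a functional which depends on the couplings only through $k/K$. Its loop expansion is therefore an expansion in $1/K$, with coefficients polynomial in $k/K$, and it is uniform over this whole range.

Take the classical solution $U_0=\exp(c_\mu x^\mu X)$, with $X\in\mathfrak m$ and constant $c_\mu$. It has $E^0_\mu=c_\mu X$ and $a_\mu=0$. Put $U=U_0e^{\xi}$ with $\xi\in\mathfrak m$. Since $[\mathfrak m,\mathfrak m]\subset\mathfrak h$ and $[\mathfrak h,\mathfrak m]\subset\mathfrak m$,
\[ E_\mu=E^0_\mu+\partial_\mu\xi+\tfrac12\big[[E^0_\mu,\xi],\xi\big]+O(\xi^3),\qquad a_\mu=[E^0_\mu,\xi]+O(\xi^2). \]
The term $\Gamma(U)$ does not contribute at second order, because $E^0\wedge E^0=0$ and $\tr(\xi\,[E^0_\mu,\partial_\nu\xi])=0$. The remaining terms give
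\be
S^{(2)}=\int d^2x\left\{\frac K{8\pi}|\partial_\mu\xi|^2-\frac{K-k}{8\pi}\,\big|[E^0_\mu,\xi]\big|^2
+\frac k{2\pi}\,\tr a_{\bar z}\frac{\partial}{\bd}\,a_{\bar z}\right\}. \label{S2}
\ee
The last term comes from $-kI(u)$. Its kernel $p_z/p_{\bar z}$ averages to zero over the directions of the loop momentum, so it gives no logarithm at order $(E^0)^2$.

Let $t_\alpha$ be an orthonormal basis of $\mathfrak m$. Integrating over momenta between $\mu$ and $M$ gives
\[ \langle\xi_\alpha\xi_\beta\rangle=\frac2K\,\delta_{\alpha\beta}\ln\frac M\mu . \]
The adjoint Casimir in our normalization is $2N$. The antisymmetric map ${\rm ad}\,X$ exchanges $\mathfrak m$ and $\mathfrak h$, so each subspace contributes half of it, and $\sum_\alpha|[X,t_\alpha]|^2=N|X|^2$. The second term in (\ref{S2}) then shifts $K$ by $-2N(1-k/K)\ln(M/\mu)$. That is,
\be
\mu\frac{dK}{d\mu}=2N\Big(1-\frac kK\Big)+O(1/K). \label{beta}
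\ee
For $k=0$ this is the usual $CP^{N-1}$ result. The scaling dimension of $\hat P$ follows in the same way. Since $\mathfrak h$ commutes with $\hat P_0$, we have $\sum_\alpha[t_\alpha,[t_\alpha,\hat P_0]]=-2N\hat P_0$. Averaging $e^\xi\hat P_0e^{-\xi}$ gives
\be
\Delta(K)=\frac{2N}K+O(1/K^2). \label{gamma}
\ee

For large $k$ the beta function has a single zero in this range, at $K=k+O(1)$. The zero is simple and infrared attractive, with slope $2N/k$ to leading order. The vortex starts at $K_0\gg k$, so $K$ decreases monotonically to this value and never becomes small. To leading order, (\ref{beta}) and (\ref{gamma}) integrate to
\begin{gather}
K_0-K(\mu)+k\ln\frac{K_0-k}{K(\mu)-k}=2N\ln\frac M\mu,\\
\big\langle\tr\hat P(x)\hat P(0)\big\rangle\simeq\Big(1-\frac1N\Big)\left[\frac{K(1/|x|)-k}{K_0-k}\right]^2 .
\end{gather}
Where the ordinary vortex would acquire a gap, this one crosses over to a power law.

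The endpoint can be found exactly, by the method used for heterotic cosets \cite{hetcoset}. Set $K=k$ in (\ref{S}). Treat the connection as an independent field $\bar a\in\mathfrak h^{\bf C}$, and fix it by a Lagrange multiplier $b\in\mathfrak h^{\bf C}$:
\be
S=kI(U)+\frac k\pi\int d^2x\;\tr b\,(U^{-1}\bd U-\bar a)+\frac1\pi\int d^2x\;\tr\lambda^\dagger(\bd+\bar a)\lambda .
\ee
This is a chirally gauged WZW model. Write
\[ \bar a=u^{-1}\bd u,\qquad b=w^{-1}\partial w,\qquad \tilde U=Uw^{-1},\qquad \tilde\lambda=u\lambda . \]
By (\ref{PW2}), the rotation of the fermions adds $-kI(u)$ to the action. Applying (\ref{PW1}) to $Uw^{-1}$ and to $uw^{-1}$, we obtain
\be
S=kI(\tilde U)-kI(uw^{-1})+\frac1\pi\int d^2x\;\tr\tilde\lambda^\dagger\bd\tilde\lambda . \label{dec}
\ee

As in any gauged WZW model \cite{gauged}, the Jacobian from $(\bar a,b)$ to $(u,w)$ introduces ghosts and shifts the level of $uw^{-1}$. These fields remove one level-$k$ current algebra of $H$ from each chirality. The left-moving algebra removed is that of $\tilde\lambda$, and the right-moving one is that of $\tilde U$. The theory at $K=k$ is thus conformal, with
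\be
\hbox{left:}\quad SU(N)_k\times\frac{U(Nk)_1}{H_k},\qquad\qquad \hbox{right:}\quad\frac{SU(N)_k}{H_k}. \label{coset}
\ee
It belongs to the one-parameter family (\ref{S}), so at large $k$ it is the zero of (\ref{beta}). Its central charges are
\[ c_R=\frac{k(N^2-1)}{k+N}-\frac{kN(N-2)}{k+N-1}-1=c_*,\qquad c_L=Nk+c_* , \]
and the bound (\ref{bound}) is saturated.

The orientation has a simple expression in the new variables. As $w$ commutes with $P_0$,
\be
\hat P=\tilde U\hat P_0\tilde U^{-1}.
\ee
This is a component of the adjoint primary field of the $SU(N)_k$ WZW model, which is decoupled in (\ref{dec}). Maps of nonzero degree do not contribute to correlators of $P$ alone, because $\lambda_A$ has zero modes in such backgrounds. At the fixed point, all correlators of the flux orientation on the plane are therefore WZW correlators. The adjoint primary has $h=\bar h=N/(k+N)$ \cite{WZW}, which gives (\ref{power}). At large $k$ this agrees with the independent result (\ref{gamma}) evaluated at $K=k$.

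It remains to check that nothing left out of (\ref{S}) can destabilize the fixed point. Since (\ref{sug}) is saturated, the left-moving stress tensor is the Sugawara tensor of the global symmetry. Every operator is then a primary of this current algebra or a descendant of one. A descendant has $h\ge1$, and a primary which is a singlet has $h=0$. So the only symmetric scalar operator with $h+\bar h<2$ is the identity. No relevant perturbation can be generated, whether by bulk loops or non-perturbatively. This completes the derivation of (B).

The last argument holds for all $k\ge2$, and suggests that (\ref{coset}) is the endpoint for small $k$ as well. We have not shown this; for small $k$ our result is the inequality (A).

\section{Vortices with product moduli}

The bosonic model of \cite{DKO,Konishi} has gauge group $SU(n)\times SU(r)\times U(1)$. Its two matrices $q_1$ and $q_2$ (there called $q^{(1)}$ and $\tilde q^{(2)}$) have $Y=1/n$ and $Y=1/r$ in our normalization. The potential is the analogue of that in (\ref{LB}), with $U(1)$ term
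\[ \frac{e^2}2\Big(\frac{\tr q_1^\dagger q_1}n+\frac{\tr q_2^\dagger q_2}r-v_1^2-v_2^2\Big)^2 . \]
It has a flat direction, which we lift by adding
\be
\delta V=\gamma\,\Big|\frac{\det q_1}{v_1^n}-\frac{\det q_2}{v_2^r}\Big|^2,\qquad\gamma>0 . \label{lock}
\ee
The vacuum $q_i=v_i{\bf 1}$ is then unique up to gauge transformations, and it is gapped.

In the minimal vortex of \cite{DKO} both $q_1$ and $q_2$ have the form (\ref{vortex}). When $g_n^2v_1^2=g_r^2v_2^2=2e^2(v_1^2/n+v_2^2/r)$, it is simply the Abelian vortex profile placed in the first entry of each matrix. The term (\ref{lock}) does not alter these solutions. By the BPS equation $({\cal D}_1+i{\cal D}_2)q_i=0$, the gauge-invariant ratio $\det q_1/\det q_2$ is meromorphic. Its zero and pole cancel at the core and it is bounded at infinity, so it is constant and $\delta V=0$. The only effect of (\ref{lock}) on the vortex moduli is to lift the separation between the zeros of the two determinants. The internal moduli space is then exactly $CP^{n-1}\times CP^{r-1}$.

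Now add one set of the fermions of Section~\ref{model} for $q_1$, with $(N,k)=(n,k_n)$, and another for $q_2$, with $(N,k)=(r,k_r)$. Each set is vector-like and has its own flavor symmetry, and the zero modes are counted as before. No term of dimension two can couple the two sectors. Indeed, $E_\mu$ of either factor is charged under its own $H$, and four-fermion terms are still excluded by the orthogonal flavor groups. The worldsheet action is a sum of two copies of (\ref{S}), which run independently.

Each factor with $k\ge2$ obeys (A). For large $k_n$ and $k_r$ both remain weakly coupled, with
\be
\Delta_n=\frac{2n}{k_n+n},\qquad \Delta_r=\frac{2r}{k_r+r}.
\ee
This is (C). Choosing instead $k_n=0$, with vanishing $\theta$ angle, and $k_r$ large gives the pattern proposed in \cite{DKO,Konishi}. The $CP^{n-1}$ factor Abelianizes and the $CP^{r-1}$ factor survives, now with no second scale $\Lambda'$. The condition $n>r$ is no longer needed.

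The proposal of \cite{DKO,Konishi} has a second part, which we have not established. There the vortex ends on regular monopoles, and its orientation is interpreted as their dual gauge charge. Our vortices are topologically stable, and this is tied to the mechanism. If $Y$ were a generator of a semisimple gauge group commuting with the flavor symmetry, it would be traceless on every multiplet, and the anomalies (\ref{levels}) would vanish. An embedding of this kind, which would supply monopoles at the ends, must therefore break the protecting symmetry or cancel its anomalies. Whether the fixed point can survive in such a theory is left open.

In summary, dynamical Abelianization can be avoided altogether for a local vortex of finite tension in a gapped, weakly coupled gauge theory. The fermion zero modes stop the growth of the orientational coupling, and the $CP^{N-1}$ flux modes propagate along the string over arbitrarily long distances.

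\end{document}
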